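\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bR}{\bm{R}}
\newcommand{\ba}{\bm{a}}
\newcommand{\be}{\bm{e}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\us}{\bm{u}^{\star}}
\newcommand{\ust}{\bm{u}^{\star\top}}
\newcommand{\ls}{\lambda^{\star}}
\newcommand{\eps}{\varepsilon}

\title{Columns Suffice: A Short Eigenvalue and Eigenvector Analysis of\\
Asymmetrically Perturbed Low-Rank Matrices}
\author{Claude}
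\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Cheng and Fan proved that when a symmetric rank-1 matrix is corrupted by
noise with independent entries, the leading eigenvector of the asymmetric data
matrix is accurate along every fixed direction. Their proof rests on a
graph-theoretic analysis of the powers of the noise matrix. We prove their
theorem at full strength in under two pages, using no external result beyond
textbook facts. The idea is to group the random factors by column instead of by
entry. H\"older's inequality then reduces the required moment bound to the
moment calculation for a sum of independent scalars. The argument needs neither
a count of walks nor a bound on the spectral norm of the noise. It also allows
dependence within columns, removes the incoherence parameter from the variance
term of the bound, and, with a standard norm estimate, gives the rank-$r$
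theorem.
\end{abstract}

\section{Introduction}

Let $\bM^\star=\ls\us\ust$ be an $n\times n$ matrix that is seen only through
\[
  \bM=\bM^\star+\bH,
\]
where the entries of $\bH$ are independent and centered. The data matrix $\bM$
is then typically not symmetric. Chen, Cheng and Fan \cite{CCF} discovered that
this is an asset. When $\us$ is delocalized, the leading eigenvalue of $\bM$
beats the generic error bound $\|\bH\|$ by a factor of about $\sqrt n$, and the
leading eigenvector is accurate in each fixed direction $\ba$. Both facts come
from a single master bound \cite[Theorem~3]{CCF}.

The difficult step toward that bound is to control $\ba^\top\bH^s\us$ for $s$ up
to order $\log n$. The original argument expands a high moment into walks, sorts
the walks by their pattern of repeated edges, and analyzes the connected
components of an auxiliary graph. This paper replaces all of that with one
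observation. If $\bh_1,\dots,\bh_n$ are the columns of $\bH$, then
\begin{equation}\label{eq:columns}
  \ba^\top\bH^s\bv=\sum_{j_1,\dots,j_s=1}^n
  (\ba^\top\bh_{j_1})\,(\be_{j_1}^\top\bh_{j_2})\cdots
  (\be_{j_{s-1}}^\top\bh_{j_s})\,v_{j_s}.
\end{equation}
Each summation index names a column, and each random factor is the inner product
of that column with a deterministic unit vector. \emph{We can afford to forget
which unit vector it is.} After that, only the number of times each column
occurs matters, and the multinomial theorem finishes the calculation.

This yields
\begin{itemize}
\item[1.] a short and self-contained proof of the master bound, with the
original hypotheses, rate and failure probability (Theorem~\ref{thm:main});
\item[2.] the same bound for noise that merely has independent columns, and a
sharper dependence on the incoherence of $\us$ (Theorem~\ref{thm:sharp});
\item[3.] a short proof of the rank-$r$ master bound \cite[Theorem~4]{CCF}
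(Theorem~\ref{thm:rankr}).
\end{itemize}
The entire proof of Theorem~\ref{thm:main} is contained in
Sections~\ref{sec:prelim} and~\ref{sec:proof}.

\section{Problem formulation}

\subsection{Models and assumptions}

Throughout, $n\ge2$, the matrices $\bM^\star$ and $\bH$ are real, and
$\sigma,B>0$ may depend on $n$. The noise model of \cite{CCF} is the following.

\begin{assumption}[Independent entries]\label{as:entries}
The entries $H_{ij}$ are independent, with $\E[H_{ij}]=0$ and
$\E[H_{ij}^2]\le\sigma^2$. For each $(i,j)$, either (a) $|H_{ij}|\le B$, or
(b) $H_{ij}$ is symmetrically distributed and
$\mathbb P\{|H_{ij}|>B\}\le c_{\mathrm b}n^{-12}$, where $c_{\mathrm b}$ is a
universal constant.
\end{assumption}

Our argument uses only a Bernstein-type moment condition on the columns.

\begin{assumption}[Independent columns]\label{as:columns}
The columns $\bh_1,\dots,\bh_n$ are independent and have mean zero. For every
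$j$, every unit vector $\bx\in\mathbb R^n$ and every integer $\ell\ge2$,
\[
  \E\,|\bx^\top\bh_j|^\ell\le4\,\ell!\,\sigma^2B^{\ell-2}.
\]
\end{assumption}

In both models we measure the noise level by
\[
  \eps:=\max\big\{\sigma\sqrt{n\log n},\;B\log n\big\}.
\]

\subsection{Incoherence and notation}

Write $\bM^\star=\sum_{j=1}^r\ls_j\us_j\ust_j$ with orthonormal $\us_j$ and
$\ls_j\ne0$, and drop the subscript when $r=1$. The \emph{incoherence parameter}
is $\mu:=n\max_j\|\us_j\|_\infty^2$. Eigenvalues of $\bM$ are ordered by
decreasing modulus, and eigenvectors are right eigenvectors of unit length. We
write $\be_i$ for the standard basis vectors, $\|\cdot\|$ for the spectral norm,
and $[n]=\{1,\dots,n\}$. The symbols $\lesssim$ and $O(\cdot)$ hide universal
constants.

\section{Preliminaries}\label{sec:prelim}

\subsection{From entries to columns}

\begin{lem}\label{lem:reduce}
Under Assumption~\ref{as:entries}, the truncated matrix with entries
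$\widetilde H_{ij}=H_{ij}\mathbf 1\{|H_{ij}|\le B\}$ equals $\bH$ with
probability at least $1-c_{\mathrm b}n^{-10}$, and it satisfies
Assumption~\ref{as:columns}.
\end{lem}

\begin{proof}
The first claim is a union bound. In both cases (a) and (b), the variables
$\widetilde H_{ij}/B$ are independent, centered and bounded by $1$, with
variance at most $p:=\min\{\sigma^2/B^2,1\}$. Put
$Y=\sum_ix_i\widetilde H_{ij}/B$ for a unit vector $\bx$. Since
$e^y\le1+y+y^2$ on $[-1,1]$,
\[
  \E\,e^{\pm Y}\le\prod\nolimits_i(1+px_i^2)\le e^p\le1+2p.
\]
For $\ell\ge2$ and real $y$ we have
$|y|^\ell/\ell!\le e^{|y|}-1-|y|\le e^y+e^{-y}-2$. Hence
$\E|Y|^\ell\le4p\,\ell!$, and it remains to multiply by $B^\ell$.
\end{proof}

\subsection{The Neumann trick}

Let $z\in\mathbb C\setminus\{0\}$ be such that
$\bR(z):=\sum_{s\ge0}z^{-s}\bH^s$ converges absolutely. Then $\bR(z)$ is the
inverse of $\bm I-\bH/z$. As $\bM\bx=z\bx$ can be rewritten as
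$(\bm I-\bH/z)\bx=\bM^\star\bx/z$, we obtain
\begin{equation}\label{eq:neumann}
  \bM\bx=z\bx\quad\Longleftrightarrow\quad\bx=z^{-1}\bR(z)\bM^\star\bx .
\end{equation}
This standard identity is also the starting point in \cite{EKYY,EBW,CCF}.

\section{Perturbation analysis for the rank-1 case}

\subsection{Main results}

Under Assumption~\ref{as:entries}, the two bounds below are Theorem~3 and
Corollary~1 of \cite{CCF}.

\begin{thm}[Master bound]\label{thm:main}
Let $\bM^\star=\ls\us\ust$ have incoherence parameter $\mu$. Suppose that $\bH$
satisfies Assumption~\ref{as:entries} or Assumption~\ref{as:columns}, and that
$\eps\le c_1|\ls|$ for a sufficiently small universal constant $c_1>0$. Fix a
unit vector $\ba\in\mathbb R^n$. With probability at least $1-O(n^{-10})$, the
leading eigenvalue $\lambda$ of $\bM$ is real, its eigenspace is spanned by a
real unit vector $\bu$, and
\begin{equation}\label{eq:main}
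  \left|\ba^\top\Big(\bu-\frac{\ust\bu}{\lambda/\ls}\,\us\Big)\right|
  \lesssim\frac{\eps}{|\ls|}\sqrt{\frac\mu n},
  \qquad
  |\lambda-\ls|\lesssim\eps\sqrt{\frac\mu n}.
\end{equation}
\end{thm}

Inserting weights into the proof gives the following refinement; see
Appendix~\ref{app:sharp}.

\begin{thm}[Sharper dependence on incoherence]\label{thm:sharp}
Theorem~\ref{thm:main} remains true if $\eps\sqrt{\mu/n}$ is replaced, in both
parts of \eqref{eq:main}, by
$\max\big\{\sigma\sqrt{\log n},\;B\sqrt{\mu/n}\,\log n\big\}$.
\end{thm}

\paragraph{Comparison to the original proof.}
The proof in \cite{CCF} is the simplest one we know in the literature for the
full statement. We keep its truncation, its use of \eqref{eq:neumann}, and its
choice of a moment of order about $(\log n)/s$ for the $s$th power. Its
combinatorial core (Lemmas~5--9 and Appendices~C--E of the arXiv version) is
replaced by Lemma~\ref{lem:moment} below. We also dispense with the matrix
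Bernstein inequality, the Bauer--Fike theorem and the continuous deformation of
the spectrum, all of which are used there.

\paragraph{Comparison to other work.}
Bounds for powers of a random matrix by counting walks appear in
\cite{EKYY,EBW} for symmetric noise and in \cite[Lemma~2.3]{Tao} for i.i.d.\
noise. Cheng, Wei and Chen \cite{CWC} develop the approach of \cite{CCF} for
small eigen-gaps. Yan and Levin \cite{YL} had already removed $\mu$ from the
variance term, using a finer count of walks and a multiscale decomposition of
the test vectors. They assume symmetrically distributed entries and
$B\ll\sigma\sqrt{n/\log^3n}$, and lose further powers of $\log n$.
Theorem~\ref{thm:sharp} avoids these costs, although their $B$-term has an
additional factor $\|\ba\|_\infty$ that we do not obtain. Characteristic
polynomials \cite{Han} and Hermitization \cite{BCLQ} locate outliers of related
models at lower signal strength. Those results are asymptotic and do not contain
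\eqref{eq:main}.

\begin{remark}[Dependence within columns]\label{rem:dep}
Assumption~\ref{as:columns} holds, with $B=\sigma$, for independent centered
Gaussian columns with arbitrary covariances $\bm\Sigma_j\preceq\sigma^2\bm I$.
This covers one case of the question on correlated noise raised in
\cite[Section~6]{CCF}. It also holds for $\bh_j=B\beta_j\bm g_j$, with
independent $\beta_j\sim\mathrm{Bernoulli}(\sigma^2/B^2)$ and
$\bm g_j\sim\mathcal N(\bm0,\bm I)$. If $\ls=1$ and
$\sigma\sqrt{n\log n}=B\log n=c_1$ in this example, then with probability
tending to one some column is nonzero and $\|\bH\|\gtrsim\sqrt n/\log n$.
Theorem~\ref{thm:main} applies even though $\|\bH\|$ far exceeds
$\|\bM^\star\|$.
\end{remark}

\subsection{Why do columns suffice?}

Replace every factor in \eqref{eq:columns} that involves $\bh_j$ by one centered
scalar $\eta_j$, and replace $\bv$ by the all-ones vector. The sum collapses to
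$(\eta_1+\dots+\eta_n)^s$. If the $\eta_j$ are independent with variance
$\sigma^2$, this is typically of size $(\sigma\sqrt n)^s$, which is the size we
need. Lemma~\ref{lem:moment} justifies the replacement at the level of moments.
The start vector $\ba$ needs no separate treatment, since $\ba^\top\bh_j$ obeys
the same moment bounds as an entry. For symmetric noise the columns are
dependent and the argument fails, as it must, because $\E[\bH^2]$ can then be
$n\sigma^2\bm I$.

Comparing moments with those of a simpler model is an established strategy; see
for instance \cite{BvH}. The scalar calculation is the classical one behind the
Bernstein and Rosenthal inequalities. The new step, to our knowledge, is the
reduction of \eqref{eq:columns} to that calculation.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:reduce}, we may work under Assumption~\ref{as:columns}
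throughout this subsection.

\begin{lem}[Moments of powers]\label{lem:moment}
Let $\ba,\bv$ be fixed unit vectors, let $s,k$ be positive integers, and put
$m=sk$ and $\Delta=\max\{\sigma\sqrt{nm},Bm\}$. Then
\[
  \big|\E\big[(\ba^\top\bH^s\bv)^k\big]\big|\le(15\Delta)^m\,\|\bv\|_\infty^k.
\]
\end{lem}

\begin{proof}
Multiplying $k$ copies of \eqref{eq:columns} gives
\begin{equation}\label{eq:expand}
  (\ba^\top\bH^s\bv)^k=\sum_{\bj\in[n]^m}v_{j_s}v_{j_{2s}}\cdots v_{j_{ks}}
  \prod_{t=1}^m\bx_{\bj,t}^\top\bh_{j_t},
\end{equation}
where each $\bx_{\bj,t}$ is a deterministic unit vector, namely $\ba$ or
$\be_{j_{t-1}}$. Fix $\bj$, and let $\ell_i$ be the number of $t$ with $j_t=i$.
The expectation of the product factorizes over the columns. Column $i$
contributes $1$ if $\ell_i=0$ and $0$ if $\ell_i=1$. If $\ell_i\ge2$, H\"older's
inequality bounds its contribution in absolute value by
$4\,\ell_i!\,\sigma^2B^{\ell_i-2}$. Thus
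\begin{equation}\label{eq:holder}
  \bigg|\E\prod_{t=1}^m\bx_{\bj,t}^\top\bh_{j_t}\bigg|
  \le\prod_{i=1}^n\ell_i!\,b_{\ell_i},
  \qquad b_0=1,\quad b_1=0,\quad b_\ell=4\sigma^2B^{\ell-2}\ \ (\ell\ge2).
\end{equation}
There are $m!/\prod_i\ell_i!$ tuples $\bj$ with given $\ell_1,\dots,\ell_n$, so
for every $\theta>0$,
\begin{equation}\label{eq:gf}
  \frac{\big|\E[(\ba^\top\bH^s\bv)^k]\big|}{\|\bv\|_\infty^k}
  \le m!\sum_{\ell_1+\dots+\ell_n=m}\ \prod_{i=1}^nb_{\ell_i}
  \le\frac{m^m}{\theta^m}\Big(\sum_{\ell\ge0}b_\ell\theta^\ell\Big)^n.
\end{equation}
Take $\theta=m/(2\Delta)$. Then $B\theta\le1/2$, and so
$\sum_\ell b_\ell\theta^\ell\le1+8\sigma^2\theta^2\le1+2m/n$. The right side of
\eqref{eq:gf} is therefore at most $(2e^2\Delta)^m\le(15\Delta)^m$.
\end{proof}

The same lemma controls the tail of the Neumann series, by the familiar device
of bounding one high power of $\bH$ (cf.\ \cite{Geman}).

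\begin{cor}[All powers at once]\label{cor:powers}
Let $\delta=1200e^2\eps$ and $L=\lceil14\log n\rceil$, and fix unit vectors
$\ba,\bv$. With probability at least $1-O(n^{-11})$,
\[
  \|\bH^s\|\le\delta^s/n\quad\text{for all }s\ge L,
  \qquad
  |\ba^\top\bH^s\bv|\le\delta^s\|\bv\|_\infty\quad\text{for all }s\ge1.
\]
\end{cor}

\begin{proof}
For $1\le s<2L$, let $k$ be the least even integer with $m=sk\ge L$. Then
$m<5L\le80\log n$, so $15\Delta\le1200\eps=\delta/e^2$.
Lemma~\ref{lem:moment} and Markov's inequality give
\begin{equation}\label{eq:markov}
  \mathbb P\big\{|\ba^\top\bH^s\bv|>(\delta/e)^s\|\bv\|_\infty\big\}
  \le e^{-m}\le n^{-14}.
\end{equation}
Apply this to $(\ba,\bv)$ for $s<L$, and to all pairs $(\be_i,\be_j)$ for
$L\le s<2L$. The total failure probability is at most $2Ln^{-12}=O(n^{-11})$.
Outside that event, $\|\bH^s\|\le n(\delta/e)^s\le\delta^s/n$ for $L\le s<2L$.
Every integer $s\ge L$ is a sum of integers in $[L,2L)$, so submultiplicativity
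gives the first claim. The first claim implies the second for $s\ge L$, because
$\|\bv\|_\infty\ge1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dividing $\bM$ by $\ls$, we may assume $\ls=1$. Choose $c_1$ so that
$\delta\le1/10$, and suppose that the conclusions of Corollary~\ref{cor:powers}
hold for the pairs $(\ba,\us)$ and $(\us,\us)$. Then $\bR(z)$ converges
absolutely on $D:=\{z\in\mathbb C:|z|\ge1/2\}$. By \eqref{eq:neumann}, for
$z\in D$ the equation $\bM\bx=z\bx$ is equivalent to
\begin{equation}\label{eq:eigvec}
  \bx=\frac{\ust\bx}{z}\,\bR(z)\us .
\end{equation}
A nonzero solution must be a multiple of $\bR(z)\us$. Substituting this vector
shows that one exists exactly when $z=\phi(z):=\ust\bR(z)\us$, the usual
equation for an outlier (cf.\ \cite{Tao}).

We have $\phi(z)=1+\sum_{s\ge1}z^{-s}\,\ust\bH^s\us$. For $z,w\in D$ we also
have $|z^{-s}-w^{-s}|\le s2^{s+1}|z-w|$. Therefore
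\begin{equation}\label{eq:phi}
  |\phi(z)-1|\le\frac{2\delta}{1-2\delta}\,\|\us\|_\infty\le\frac14,
  \qquad
  |\phi(z)-\phi(w)|\le\frac{4\delta}{(1-2\delta)^2}\,|z-w|\le\frac58\,|z-w|.
\end{equation}
Thus $\phi$ is a contraction of the closed set $D$ into itself, and it has a
unique fixed point $\lambda$. This is the only eigenvalue of $\bM$ in $D$, hence
the leading one. It is real because $\phi(\bar z)=\overline{\phi(z)}$, and its
eigenspace is spanned by the real vector $\bR(\lambda)\us$.

The first part of \eqref{eq:phi}, at $z=\lambda$, gives
$|\lambda-1|\le\frac52\delta\sqrt{\mu/n}$. Finally, by \eqref{eq:eigvec},
\[
  \left|\ba^\top\Big(\bu-\frac{\ust\bu}{\lambda}\us\Big)\right|
  =\bigg|\frac{\ust\bu}{\lambda}\sum_{s\ge1}\frac{\ba^\top\bH^s\us}{\lambda^s}\bigg|
  \le2\sum_{s\ge1}(2\delta)^s\|\us\|_\infty\le5\delta\sqrt{\frac\mu n}.
  \qedhere
\]
\end{proof}

\section{Extension: perturbation analysis for the rank-$r$ case}

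Let $\ls_{\max}$ and $\ls_{\min}$ be the largest and smallest of
$|\ls_1|,\dots,|\ls_r|$, and put $\kappa=\ls_{\max}/\ls_{\min}$. Let
$(\lambda_l,\bu_l)$, $1\le l\le r$, be the leading eigenpairs of $\bM$, which
may be complex. The next statement is \cite[Theorem~4]{CCF}.

\begin{thm}[Master bound in rank $r$]\label{thm:rankr}
Suppose that Assumption~\ref{as:entries} holds and that $\eps\le c_1\ls_{\min}$
for a sufficiently small universal constant $c_1>0$. Fix a unit vector
$\ba\in\mathbb R^n$. With probability at least $1-O(n^{-10})$, for all
$1\le l\le r$,
\[
  \bigg|\ba^\top\bigg(\bu_l-\sum_{j=1}^r
  \frac{\ls_j\,\ust_j\bu_l}{\lambda_l}\,\us_j\bigg)\bigg|
  \lesssim\frac{\kappa\eps}{|\lambda_l|}\sqrt{\frac{\mu r}n}
  \lesssim\frac{\kappa^2\eps}{\ls_{\max}}\sqrt{\frac{\mu r}n}.
\]
\end{thm}

\begin{proof}
Truncate as in Lemma~\ref{lem:reduce}, and choose $c_1$ so that
$\delta\le\ls_{\min}/10$. We first locate the eigenvalues as in \cite{CCF}. The
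matrix Bernstein inequality \cite[Theorem~1.6]{Tropp} states that if $\bm Z_i$
are independent centered real $n\times n$ matrices with $\|\bm Z_i\|\le B$, and
both $\sum_i\E[\bm Z_i\bm Z_i^\top]$ and $\sum_i\E[\bm Z_i^\top\bm Z_i]$ have
norm at most $V$, then
\[
  \mathbb P\Big\{\Big\|\sum\nolimits_i\bm Z_i\Big\|\ge y\Big\}
  \le2n\exp\Big(-\frac{y^2/2}{V+By/3}\Big),\qquad y>0.
\]
For the summands $H_{ij}\be_i\be_j^\top$ we may take $V=n\sigma^2$. Hence
$\|\bH\|\le20\eps\le\ls_{\min}/10$ with probability at least $1-2n^{-25}$. If
$(z,\bx)$ is an eigenpair of $\bM^\star+t\bH$ with $t\in[0,1]$, then
$\|(\bM^\star-z\bm I)\bx\|_2\le\|\bH\|$. Since $\bM^\star$ is symmetric, $z$ is
within $\|\bH\|$ of its spectrum. So no eigenvalue meets the circle
$|z|=\ls_{\min}/2$ as $t$ runs from $0$ to $1$, and by continuity
$|\lambda_l|>\ls_{\min}/2$ for all $l\le r$.

Now apply Corollary~\ref{cor:powers} to the $r\le n$ pairs $(\ba,\us_j)$. By
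\eqref{eq:neumann} and the Cauchy--Schwarz inequality, the quantity to be
bounded equals
\[
  \bigg|\sum_{j=1}^r\frac{\ls_j\,\ust_j\bu_l}{\lambda_l}
  \sum_{s\ge1}\frac{\ba^\top\bH^s\us_j}{\lambda_l^s}\bigg|
  \le\frac{\ls_{\max}\sqrt r}{|\lambda_l|}
  \sum_{s\ge1}\Big(\frac{2\delta}{\ls_{\min}}\Big)^s\sqrt{\frac\mu n}
  \le\frac{5\kappa\delta}{2|\lambda_l|}\sqrt{\frac{\mu r}n}.
\]
The second bound in the theorem follows from $|\lambda_l|>\ls_{\max}/(2\kappa)$.
\end{proof}

\section{Discussions}

The master bound turns out to need only independent columns and a scalar moment
calculation. We mention two limits of this approach.

\medskip\noindent\textbf{Weaker signals.}
Like \cite{CCF}, we require $|\ls|\gtrsim\sigma\sqrt{n\log n}$. The scalar sum
that dominates our moments does deviate by this amount with polynomially small
probability. Reaching $|\ls|\asymp\sigma\sqrt n$ would therefore require
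information that \eqref{eq:holder} discards.

\medskip\noindent\textbf{Dependent noise in higher rank.}
The proof of Theorem~\ref{thm:rankr} uses $\|\bH\|$ to locate the eigenvalues,
and Remark~\ref{rem:dep} shows that this norm can be large under
Assumption~\ref{as:columns}. It would be interesting to know how fast $r$ may
grow in that model.

\appendix

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

We again work under Assumption~\ref{as:columns}. For a unit vector $\bv$, set
\[
  \tau=\eps^{-1}\max\big\{\sigma\sqrt{\log n},\;B\|\bv\|_\infty\log n\big\},
  \qquad d_i=\max\{1,|v_i|/\tau\}.
\]
These definitions give $n^{-1/2}\le\tau\le\|\bv\|_\infty$ and
\begin{equation}\label{eq:weights}
  Bd_i\le\frac{\eps}{\log n},\qquad
  \sigma^2\sum_{i=1}^nd_i^2\le\sigma^2(n+\tau^{-2})\le\frac{2\eps^2}{\log n}.
\end{equation}
Since $|v_i|\le\tau d_i$ and $d_i\ge1$, the coefficient in \eqref{eq:expand}
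satisfies $|v_{j_s}\cdots v_{j_{ks}}|\le\tau^k\prod_id_i^{\ell_i}$. Using
\eqref{eq:holder} and summing as in \eqref{eq:gf}, we get
\[
  \big|\E[(\ba^\top\bH^s\bv)^k]\big|
  \le\tau^k\,\frac{m^m}{\theta^m}\prod_{i=1}^n\sum_{\ell\ge0}b_\ell(d_i\theta)^\ell .
\]
For $m=sk\le80\log n$, take $\theta=m/(160\eps)$. By \eqref{eq:weights},
$Bd_i\theta\le1/2$, and the product is at most
$\exp(8\theta^2\sigma^2\sum_id_i^2)\le e^{m/20}$. The moment is thus at most
$(1200\eps)^m\tau^k$, so \eqref{eq:markov} holds with $\tau$ in place of
$\|\bv\|_\infty$. Because $\tau\ge1/n$, the proof of Corollary~\ref{cor:powers}
now yields $|\ba^\top\bH^s\bv|\le\delta^s\tau$ for all $s\ge1$, with the same
failure probability. Taking $\bv=\us$, the proof of Theorem~\ref{thm:main} goes
through with $\tau$ in place of $\|\us\|_\infty=\sqrt{\mu/n}$. As $\eps\tau$ is
the quantity in Theorem~\ref{thm:sharp}, the proof is complete. \qed

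\end{document}
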